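# The Navier–Stokes–Fourier limit of generalized hydrodynamics with independent relaxation times and large unprepared data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Yong and Zhu proved that their generalized hydrodynamics converges to the Navier–Stokes–Fourier (NSF) system on finite time intervals, for one relaxation parameter and prepared data. We let the heat, shear and bulk relaxation times tend to zero independently, allow large unprepared data, and work in $H^s$ with $s>d/2+1$. The resulting error estimate is optimal in its rate and in its loss of derivatives. It holds uniformly for all time around every uniformly regular periodic NSF flow, however large, and around uniformly regular flows in $\mathbb R^d$, $d\ge2$, that tend to equilibrium.

## 1. Setting and results

### 1.1 The model

Let $\Omega=\mathbb R^d$ or $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, and let $\|\cdot\|_s$ be the $H^s(\Omega)$ norm. The unknowns are the density $\rho=1/\nu$, the velocity $v$, the specific internal energy $e$, and a non-equilibrium variable $z\in\mathbb R^d\times\mathrm{Sym}_d\cong\mathbb R^n$. Put
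$$e_{\rm tot}=e+|v|^2/2,\qquad u=(\rho,\rho v,\rho e_{\rm tot}),\qquad U=(u,\rho z).$$

The entropy $S(\nu,e,z)$ is smooth on an open convex set $\mathbb G\subset\{\nu>0\}$ that contains $(\nu,e,0)$ whenever it contains $(\nu,e,z)$. As in [1], we assume
$$D^2S<0,\qquad S_e>0,\qquad S_z(\nu,e,0)=0 .$$
Set $\theta=1/S_e$ and $\pi=\theta S_\nu$, and write $\Theta,p$ for their values at $z=0$. With $Dv=\frac12(\nabla v+\nabla v^T)$, the system is
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho v)=0,\\
&\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v+\pi I+\tau)=0,\\
&\partial_t(\rho e_{\rm tot})+\operatorname{div}(\rho e_{\rm tot}v+\pi v+q+\tau v)=0,\\
&E\big(\partial_t(\rho z)+\operatorname{div}(\rho v\otimes z)\big)+(\nabla\theta^{-1},-Dv)+M(\nu,e,Ez)J=0,
\end{aligned}\tag{1}
$$
where
$$Z=-S_z,\qquad J=E^{-1}Z=-(q,\tau/\theta).$$

The matrix $E$ acts as a positive scalar on each of three subspaces: vectors, trace-free matrices, and multiples of the identity. The squares of these scalars are the three relaxation times. We write $\varepsilon$ for the largest of the scalars.

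The matrix $M$ is smooth. Its equilibrium value $M_0(u)=M(\nu,e,0)$ acts on the same subspaces as $1/(\lambda\Theta^2)$, $\Theta/\mu_1$ and $\Theta/(d\mu_2)$, where $\lambda,\mu_1,\mu_2$ are smooth positive functions of $(\nu,e)$. System (4.1) of [1] is the case of constant $\lambda,\mu_1,\mu_2$ and equal shear and bulk times.

The NSF system consists of the first three equations of (1) with
$$\pi=p,\qquad q=-\lambda\nabla\Theta,\qquad \tau=-\mu_1\big(Dv-\tfrac1d\operatorname{div}v\,I\big)-\mu_2\operatorname{div}v\,I .$$
We denote an NSF solution by $u^*$, its initial value by $u_0^*$, and its flux $-(q,\tau/\Theta)$ by $J^*$.

### 1.2 Previous results

Yang, Yong and Zhu [1, Theorems 4.3 and 7.2] take $E=\varepsilon I$. They obtain an $O(\varepsilon^2)$ error in $H^s$ on a finite time interval, for integer $s>d/2+1$. Their main theorem assumes an NSF solution in $H^{s+3}$, and their proof uses prepared data. I know of no later improvement for (1). For related models the following is known.

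- Yong [2] treated isentropic Maxwell fluids on finite intervals. Initial layers were constructed by Lattanzio and Yong [3] for a class of one-parameter systems, and by Peng [4] for relaxed Euler systems. Peng also proved global convergence near constant states.
- Peng and Zhao [5] proved global convergence, with rates in the periodic case, for small solutions of a one-dimensional heat-conducting model. Hu and Zhao [6] treated an interval, with small prepared data and comparable relaxation times.
- Crin-Barat, Kawashima and Xu [7] proved global convergence for small ill-prepared data in critical spaces, $d\ge3$, when only the heat flux is relaxed.
- Freistühler and Zhou [8] proved uniform decay for the linearization of Ruggeri's fully relaxed model, with one common small parameter.
- Chen, Wang, Zhang and Zhao [9] proved a uniform-in-time rate around large flows in $\mathbb R^d$, $d\ge2$, for the isentropic system with a linear Maxwell law and one relaxation time. The background has data in $L^1\cap H^{s_1}$, $s_1>d+[d/2]+11$, and must decay at prescribed rates. In our scaling, their large-background theorem requires $z_0\to0$.

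### 1.3 New results

Call a state *admissible* if the set
$$\Sigma=\{z':(\nu,e,z')\in\mathbb G,\ S(\nu,e,z')\ge S(\nu,e,z)\}$$
is compact. This condition only prevents relaxation from reaching $\partial\mathbb G$. Equilibrium states are admissible. If $\mathbb G=\mathbb G_0\times\mathbb R^n$, as for the basic example of [1], every state is admissible.

Fix a real number $s>d/2+1$ with $s\ge2$, and fix $r$ with
$$\max(d/2+1,\,s-1)<r<s .$$
Fix also a compact set $\mathcal K_0$ of admissible states, a constant state $\bar U=(\bar u,0)\in\mathcal K_0$, and any $R_0<\infty$. We consider all data with
$$U_0(x)\in\mathcal K_0,\qquad \|U_0-\bar U\|_s\le R_0,\tag{2}$$
and we put
$$\omega=\|u_0-u_0^*\|_{s-2}+\varepsilon\|z_0\|_{s-1}+\varepsilon^2 .$$

Let $\Pi$ be the Fourier projection onto $|\xi|\le1/\varepsilon$. The *initial layer* $Z^\ell(t,x)$ is obtained by freezing $u$ at $u_0^*(x)$ and solving the ordinary differential equation
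$$\rho\,\dot z=-E^{-2}M_0Z\tag{3}$$
from the initial value $Z^\ell(0)=Z_0-E\,\Pi J^*(0)$. Put $J^\ell=E^{-1}Z^\ell$. We shall see that $\|Z^\ell(t)\|_s\le Ce^{-ct/\varepsilon^2}$.

**Theorem 1 (finite time).** Let $u^*\in\bar u+C([0,T];H^s)$ solve NSF, with $(u^*,0)\in\mathcal K_0$ and
$$\|u^*-\bar u\|_{L^\infty H^s}+\|J^*\|_{L^2H^s}\le R_0 .$$
There are $\omega_0,C>0$, depending only on the model and on $s,T,R_0,\mathcal K_0$, with the following property. If (2) holds and $\omega\le\omega_0$, then (1) has a unique solution in $\bar U+C([0,T];H^s)$, and
$$\|U-\bar U\|_{L^\infty H^s}+\|J\|_{L^2H^s}+\|t\,\partial_tJ\|_{L^2H^{s-1}}\le C,\tag{4}$$
$$\|(u-u^*,\,Z-EJ^*-Z^\ell)\|_{L^\infty H^{s-2}}+\|J-J^*-J^\ell\|_{L^2H^{s-2}}\le C\omega .\tag{5}$$
In particular, $\|u-u^*\|_{L^\infty H^\sigma}\le C\omega^{(s-\sigma)/2}$ for $s-2\le\sigma\le s$. No relation between the three relaxation times is assumed.

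**Theorem 2 (all time).** Let $u^*\in\bar u+C([0,\infty);H^s)$ solve NSF, with $(u^*,0)\in\mathcal K_0$ and
$$\sup_{t\ge0}\big(\|u^*(t)-\bar u\|_s+\|J^*\|_{L^2(t,t+1;H^s)}\big)<\infty .$$
Assume one of the following:

- (a) $\Omega=\mathbb T^d$;
- (b) $\Omega=\mathbb R^d$, $d\ge2$, $s\ge3$, and $\|u^*(t)-\bar u\|_0\to0$ as $t\to\infty$.

Then there are $\omega_0,C>0$, independent of $E$ and of the data in (2), such that for $\omega\le\omega_0$ the $H^s$ solution of (1) is global, $\sup_t\|U-\bar U\|_r\le C$, and (5) holds on $[0,\infty)$. In case (a), $U$ converges exponentially in $H^r$ to a constant equilibrium, uniformly in $E$.

**Theorem 3 (optimality).** Let $\Omega=\mathbb T^d$, $E=\varepsilon I$ with $1/\varepsilon\in\mathbb N$, and let $s$ be an integer. For every model as above there are families satisfying the hypotheses of Theorem 1 uniformly, with $u_0=u_0^*$, for which the following hold for every $\sigma\in\mathbb R$ and small $\varepsilon$.

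- (a) $u^*$ is constant, $z_0$ is smooth and independent of $\varepsilon$, and $\|u-u^*\|_{L^\infty H^\sigma}\ge c_\sigma\varepsilon$.
- (b) $z_0=0$ and $\|u-u^*\|_{L^\infty H^\sigma}\ge c_\sigma\varepsilon^{s-\sigma}$.

For prepared data, Theorem 1 with $s+2$ in place of $s$ recovers the estimate of [1]. The improvements are these.

1. The ratios of the relaxation times are arbitrary, although the entropy may couple all variables nonlinearly.
2. The datum $z_0$ may be large, so the initial stress and heat flux may be of order $E^{-1}$.
3. In three dimensions an $H^3$ flow suffices, against $H^6$ in the main theorem of [1]. The loss of two derivatives in (5) is optimal.
4. The estimate is uniform in time around large flows, with no assumed decay rate and no $L^1$ condition.

To my knowledge, items 1 and 4 are new for any nonlinear model in which both stress and heat flux relax. The models in [2], [4]–[9] are not claimed to be special cases of (1). As in [9], the global NSF solution in Theorem 2 is a hypothesis.

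Theorem 3(a) also shows that [1, Theorem 4.3] needs a restriction on $z_0$. Such a restriction is used in its proof but omitted from its statement.

The proof has two new ingredients. A Cholesky factorization, ordered by relaxation time, gives linear estimates that are uniform in $E$. A weighted estimate for $t\partial_t$ then controls the total variation in time of the solution across all the layers. The first device is related to the normal form of Kawashima and Yong [10]. We also use Yong's convergence–stability strategy [11], Kawashima's compensating functionals [12], and the idea of following the limit flow until it is small, as in Schöwe [13].

## 2. Structure of the system

Choose orthonormal coordinates in $\mathbb R^n$ in which $M_0$ is diagonal and
$$E=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_n),\qquad 1\ge\varepsilon=\varepsilon_1\ge\dots\ge\varepsilon_n .$$
Superscripts $I$ and $II$ denote the components corresponding to $u$ and $\rho z$. We sum over repeated $j$. Constants never depend on $E$.

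Let $\eta=-\rho S$ and $F_j=v_jU+(0,\pi\mathbf e_j,\pi v_j,0)$. Then $\eta''>0$ and $\eta''F_j'$ is symmetric [1, Propositions 5.1 and 5.4]. The entropy variable is
$$W=\eta'(U)=(V,Z),\qquad V=(V_0,\,v/\theta,\,-1/\theta).$$
Both $W$ and $(u,Z)$ are smooth coordinates on the state space. Indeed, $S$ is strictly concave in $z$, and $W$ determines both $v$ and the gradient of the strictly concave function $(\rho,\rho e,\rho z)\mapsto\rho S$.

Define
$$G_j(V)=\big(\theta^{-1}\mathbf e_j,\ -\tfrac12(v\otimes\mathbf e_j+\mathbf e_j\otimes v)\big),\qquad b_j=G_j'(V).$$
Differentiation gives $b_j^TJ=(0,\tau\mathbf e_j,q_j+(\tau v)_j)$. Thus (1) reads
$$\partial_tU+\partial_jF_j+\big(\partial_j(b_j^TJ),\ E^{-1}(\partial_jG_j+MJ)\big)=0 .\tag{6}$$
The left side of (6) equals $\mathcal L_WW$, where
$$\mathcal L_WX=A^0\partial_tX+A^j\partial_jX+\mathsf E^{-1}(\mathsf B^j\partial_j+\mathsf M)\mathsf E^{-1}X$$
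and
$$A^0=(\eta'')^{-1},\qquad A^j=F_j'A^0+\operatorname{diag}(J\cdot G_j''(V),0),$$
$$\mathsf E=\operatorname{diag}(I,E),\qquad \mathsf M=\operatorname{diag}(0,M),\qquad \mathsf B^j=\begin{pmatrix}0&b_j^T\\ b_j&0\end{pmatrix}.$$
The matrices $A^0$, $A^j$ and $\mathsf B^j$ are symmetric.

Since $S_z$, $S_{z\nu}$ and $S_{ze}$ vanish at $z=0$, we have in the coordinates $(u,Z)$
$$
\begin{gathered}
\rho z=:\Psi(u,Z)=O(Z),\qquad F_j^{II}=O(Z),\qquad M=M_0(u)+\varepsilon\,O(Z),\\
V=V(u,0)+O(Z^2),\qquad F_j^I=F_j^I(u,0)+O(Z^2).
\end{gathered}\tag{7}
$$
Here $O(Z^k)$ denotes a form of degree $k$ in $Z$ whose coefficients are smooth functions of the state, locally uniformly in $E$. In particular, $M$ is uniformly positive definite on compact sets for small $\varepsilon$.

Pairing (6) with $W-\bar W$ gives
$$\frac d{dt}\int\eta(U|\bar U)+\int J\cdot MJ=0,\qquad \eta(U|\bar U)=\eta(U)-\eta(\bar U)-\bar W\cdot(U-\bar U).\tag{8}$$
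The same identity holds for NSF, with $(u^*,0)$, $J^*$ and $M_0$. Concavity of $S$ also gives $p_\rho>0$ at fixed $\Theta$.

**Standard tools.** Let $\Lambda=(1-\Delta)^{1/2}$. We use Moser's product and composition estimates, and the bound $\|af\|_m\le C\|a\|_k\|f\|_m$ for $k>d/2$ and $0\le m\le k$. For $\sigma>d/2+1$, $0\le m\le\sigma$ and a constant $\bar a$, we use the commutator estimates [14, 15]
$$\|[\Lambda^m,a]f\|_0\le C\|\nabla a\|_{\sigma-1}\|f\|_{m-1},\tag{9}$$
$$\|[\Lambda^s,a]f\|_0\le C\big(\|\nabla a\|_{L^\infty}\|f\|_{s-1}+\|a-\bar a\|_s\|f\|_{L^\infty}\big).\tag{10}$$
Functions of the state are cut off outside the compact set in use, so Taylor's formula is available between any two states.

For fixed $E$, (1) is symmetrizable hyperbolic. It has a unique local solution in $C H^s\cap C^1H^{s-1}$, which continues as long as it stays in a compact set of states and is bounded in $W^{1,\infty}$ [16, Chapter 10]. Energy estimates at top regularity are justified, for fixed $E$, by Friedrichs mollifiers.

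## 3. A linear estimate uniform in the relaxation times

**Lemma 1.** Let $\sigma>d/2+1$ and $0\le m\le\sigma-1$. Let $W$ be a solution of (1) with values in a fixed compact set and $\|W-\bar W\|_\sigma\le B$. Suppose that $X\in CH^m$ and $h=E^{-1}X^{II}$ satisfy
$$\mathcal L_WX=\phi_1X+\phi_2h+f+\big(0,E^{-1}(\phi_3X+g)\big).\tag{11}$$
Put
$$a_1=\|\nabla_{t,x}W\|_{\sigma-1}+\|J\|_\sigma+\|\phi_1\|_{\sigma-1},\qquad a_2=\|(\nabla W,\phi_2,\phi_3)\|_{\sigma-1},$$
and assume that $a_1$, $a_2^2$, $\|f\|_m$, $\|g\|_m^2$ are locally integrable in time. For $\varepsilon\le\varepsilon_0(B)$ there is a functional $Q\simeq\|X\|_m^2$ such that
$$Q'+c\|h\|_m^2\le C(a_1+a_2^2)\|X\|_m^2+C\|f\|_m\|X\|_m+C\|g\|_m^2 .\tag{12}$$
The constants depend on $B$. If $\Omega=\mathbb R^d$, $d\ge2$ and $m\ge1$, then $a_1\|X\|_m^2$ can be replaced by
$$a_1\|X\|_m\|\nabla X\|_{m-1}+a_1^2\|X\|_m^2 .$$

*Proof.* Write $A^0=R^TR$, with $R(W)$ smooth and upper triangular. Put $N=\mathsf E^{-1}R^{-1}\mathsf E$. Its entries are $(R^{-1})_{kl}\mathsf E_{ll}/\mathsf E_{kk}$ for $l\ge k$, and our ordering makes these ratios at most $1$. Hence $N$ and $N^{-1}$ are upper triangular and smooth uniformly in $E$. The $(I,II)$ block of $N$ is $O(\varepsilon)$, together with all its derivatives in $W$.

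Set $\hat X=RX$ and $H=\mathsf E^{-1}\hat X=(\hat X^I,\hat h)$. Then $\mathsf E^{-1}X=NH$, so $h=N^{II,II}\hat h$. Thus $\|\hat X\|_m\simeq\|X\|_m$ and $\|\hat h\|_m\simeq\|h\|_m$.

Multiply (11) by $R^{-T}$ and use $R^{-T}\mathsf E^{-1}=\mathsf E^{-1}N^T$. This gives
$$
\begin{aligned}
&\partial_t\hat X+\hat A^j\partial_j\hat X+\mathsf E^{-1}\big(N^T\mathsf B^jN\,\partial_jH+N^T\mathsf B^j(\partial_jN)H+N^T\mathsf MNH\big)\\
&\qquad=\phi\hat X+R^{-T}(\phi_2h+f)+\mathsf E^{-1}\big(0,(N^{II,II})^T(\phi_3X+g)\big),
\end{aligned}
$$
where
$$\hat A^j=R^{-T}A^jR^{-1},\qquad \phi=(\partial_tR+\hat A^j\partial_jR+R^{-T}\phi_1)R^{-1}.$$
The matrices $\hat A^j$ are symmetric, and $\|\nabla\hat A^j\|_{\sigma-1}+\|\phi\|_{\sigma-1}\le Ca_1$.

Take the $H^m$ inner product with $\hat X$. The terms carrying $\mathsf E^{-1}$ are then paired with $H$. We estimate each term by symmetry, integration by parts and (9).

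- The terms with $\hat A^j$ and $\phi$ are bounded by $Ca_1\|X\|_m^2$.
- Both $N^T\mathsf B^jN$ and $N^T\mathsf B^j\partial_jN$ have zero $(I,I)$ block, and their $(II,II)$ blocks carry a factor $\varepsilon$. The first is symmetric. Their contribution is at most
$$C\|\nabla W\|_{\sigma-1}\big(\|X\|_m\|h\|_m+\varepsilon\|h\|_m^2\big).$$
- We have $N^T\mathsf MN=\operatorname{diag}(0,\hat M)$ with $\hat M$ uniformly positive definite. This term is at least $c\|\hat h\|_m^2-C\|\hat h\|_{m-1}\|\hat h\|_m$. The negative part is a commutator and is absent when $m=0$.
- The remaining terms are at most
$$Ca_2\|X\|_m\|h\|_m+C\|f\|_m\|X\|_m+C\|g\|_m\|h\|_m .$$

Young's inequality and interpolation give (12) for $\|\hat X\|_m^2$, with an extra term $C\|h\|_0^2$ on the right when $m>0$. We remove it by taking $Q=\|\hat X\|_m^2+C_1\|\hat X\|_0^2$ with $C_1$ large.

For the last assertion we revisit the first item. The commutator with $\hat A^j$ is already bounded by $Ca_1\|\hat X\|_m\|\nabla\hat X\|_{m-1}$. The other terms have the form $\langle\psi\Lambda^m\hat X,\Lambda^m\hat X\rangle$ or $\langle\psi\hat X,\Lambda^{2m}\hat X\rangle$, with $\|\psi\|_{\sigma-1}\le Ca_1$. Since $\langle\xi\rangle^k-1\le C|\xi|\langle\xi\rangle^{k-1}$, each differs from $\langle\psi\hat X,\hat X\rangle$ by at most $Ca_1\|\hat X\|_m\|\nabla\hat X\|_{m-1}$. For $d\ge2$,
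$$|\langle\psi\hat X,\hat X\rangle|\le\|\psi\|_{L^d}\|\hat X\|_{L^{2d/(d-1)}}^2\le Ca_1\|\hat X\|_0\|\nabla\hat X\|_0 .$$
Finally, $\|\nabla\hat X\|_{m-1}\le C\|\nabla X\|_{m-1}+Ca_1\|X\|_m$. ∎

We use the lemma in two ways.

**(A) Derivatives.** Let $\partial$ be $\partial_t$ or $\partial_i$. Differentiating $\mathcal L_WW=0$ shows that $X=\partial W$ solves (11) with $f=g=0$ and
$$a_1\le C(\|\nabla_{t,x}W\|_{\sigma-1}+\|J\|_\sigma),\qquad a_2\le C(\|\nabla W\|_{\sigma-1}+\|J\|_{\sigma-1}).$$

**(B) Differences.** Let $\tilde W=(\tilde V,E\tilde J)$ take values in a compact set, be bounded in $\bar W+H^{\sigma-1}$, and satisfy
$$\mathcal L_{\tilde W}\tilde W=\tilde f+(0,E^{-1}\tilde g).\tag{13}$$
Put $X=W-\tilde W$ and $[\Phi]=\Phi(W)-\Phi(\tilde W)$. For smooth $\Phi$, the difference $[\Phi]$ is a smooth function of $(W,\tilde W)$ times $X$. We have
$$(\mathcal L_W-\mathcal L_{\tilde W})\tilde W=[A^0]\partial_t\tilde W+[A^j]\partial_j\tilde W+\big([b_j]^T\partial_j\tilde J,\ E^{-1}([b_j]\partial_j\tilde V+[M]\tilde J)\big),$$
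and $[J\cdot G_j'']=h\cdot G_j''(V)+\tilde J\cdot[G_j'']$. Hence $X$ solves (11) with
$$f=-\tilde f-[A^0]\partial_t\tilde W,\qquad g=-\tilde g,$$
$$\|\phi_1\|_{\sigma-1}\le C(1+\|\tilde J\|_{\sigma-1})\,\tilde a_\sigma,\qquad \|(\phi_2,\phi_3)\|_{\sigma-1}\le C\tilde a_\sigma,$$
where
$$\tilde a_\sigma=\|\nabla\tilde W\|_{\sigma-1}+\|\tilde J\|_\sigma .$$
If $Y$ is any part of $\partial_t\tilde W$, the term $[A^0]Y$ may be moved from $f$ into $\phi_1X$. This adds $C\|Y\|_{\sigma-1}$ to $a_1$.

## 4. The initial layer

Put
$$\kappa(t)=\sum_k\varepsilon_k^{-2}e^{-ct/\varepsilon_k^2},$$
where $c>0$ may be decreased finitely many times. With integrals over $(0,\infty)$,
$$\int\kappa\le C,\qquad\int\kappa^{1/2}\le C\varepsilon,\qquad\int t\kappa\le C\varepsilon^2,\qquad\int t^2\kappa\le C\varepsilon^4 .\tag{14}$$

The admissible states form an open set, and their sets $\Sigma$ lie locally in a fixed compact set. To see this, take a compact convex neighbourhood of one $\Sigma$ in its fibre. On the boundary of this neighbourhood, $S$ is strictly below the defining level. This persists for nearby states, whose sets $\Sigma$ are convex and therefore stay inside.

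**Lemma 2.** Regard the solution of (3) as a function of $(u,Z(0))$ in a compact set of admissible states. For derivatives $\partial^\beta$ in these parameters, up to any fixed order,
$$|\partial^\beta Z|\le Ce^{-ct/\varepsilon^2},\qquad|\partial^\beta\dot Z|+|E^{-2}\partial^\beta Z|\le C\kappa .$$

*Proof.* We first record a scalar fact. If $y\ge0$, $y(0)\le C$ and
$$y'\le-c\varepsilon_k^{-2}y+C\kappa(1+y),\tag{15}$$
then $y\le C\min(1,\varepsilon_k^2\kappa)$, after decreasing $c$. This follows from Gronwall's lemma, $\int\kappa\le C$, and
$$\int_0^te^{-c(t-t')/\varepsilon_k^2}\,\varepsilon_l^{-2}e^{-ct'/\varepsilon_l^2}\,dt'\le C\varepsilon_k^2\varepsilon_+^{-2}e^{-ct/(2\varepsilon_+^2)},\qquad\varepsilon_+=\max(\varepsilon_k,\varepsilon_l).$$

Write (3) as $\dot z=-\Gamma Z$, where $\Gamma=\nu E^{-2}M_0$ is diagonal. Since $\dot S=Z\cdot\Gamma Z\ge0$, the solution is global and stays in the set $\Sigma$ of its initial state.

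*The case $\beta=0$.* We show by induction on $k$ that $|Z_k|\le C\min(1,\varepsilon_k^2\kappa)$. Let $z^{(k)}$ maximize $S$ among the points whose first $k-1$ coordinates agree with those of $z$. The maximizer lies in $\Sigma$, is unique, and depends smoothly on $z$. Uniform concavity gives
$$y^2:=S(z^{(k)})-S(z)\simeq|z-z^{(k)}|^2\simeq|Z_{\ge k}|^2 .$$
Moreover,
$$(y^2)'=\big(S_{z_{<k}}(z^{(k)})-S_{z_{<k}}(z)\big)\cdot\dot z_{<k}-\sum_{l\ge k}\Gamma_{ll}Z_l^2\le Cy|\dot z_{<k}|-c\varepsilon_k^{-2}y^2 .$$
The induction hypothesis gives $|\dot z_{<k}|\le C\kappa$, so (15) holds. This completes the induction and also gives $|\dot Z|\le C\kappa$.

*Derivatives.* We have $\dot Z=-P\Gamma Z$, where $P=-S_{zz}>0$ is a smooth function of $(u,Z)$. Assume the lemma for orders below $|\beta|$, and set $\zeta=\partial^\beta Z$. Leibniz's rule gives
$$\dot\zeta=-P\Gamma\zeta+O\big(\kappa(1+|\zeta|)\big).$$
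We again use induction on $k$. Suppose that $|\zeta_l|\le C\min(1,\varepsilon_l^2\kappa)$ for $l<k$. Let $P_k$ be the principal block of $P$ with indices $\ge k$. Then
$$\dot\zeta_{\ge k}=-P_k(\Gamma\zeta)_{\ge k}+O\big(\kappa(1+|\zeta_{\ge k}|)\big).$$
Since $|\dot P|\le C\kappa$, the function $y=(\zeta_{\ge k}\cdot P_k^{-1}\zeta_{\ge k})^{1/2}$ satisfies (15). This bounds $\zeta_k$. The equation then bounds $\dot\zeta$.

Finally, $\min(1,\varepsilon^2\kappa)\le Ce^{-ct/(2\varepsilon^2)}$, which gives the first estimate of the lemma. ∎

## 5. Proof of Theorem 1

Put $\delta=\|z_0\|_{s-1}+\varepsilon$, so that $\varepsilon\delta\le\omega$ and $\delta\le C$.

### Step 1. The approximate solution

The NSF equations give
$$\|J^*\|_{s-1}+\|\partial_tu^*\|_{s-2}\le C,\qquad\|\partial_tu^*\|_{s-1}+\|\partial_tJ^*\|_{s-2}\le C(1+\|J^*\|_s).\tag{16}$$
By the choice of $\Pi$, we have $\|Z^\ell(0)\|_s\le C$ and $\|Z^\ell(0)\|_{s-1}\le C\delta$. By interpolation, $(u_0^*,Z^\ell(0))$ is within $C\omega^{1/2}$ of $(u_0,Z_0)$ in $L^\infty$. For small $\omega$ it therefore lies in a fixed compact set of admissible states.

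The flow of (3) vanishes when $Z(0)=0$. Lemma 2 and Moser's estimates thus give, for $\sigma\in\{s-1,s\}$,
$$
\begin{gathered}
\|Z^\ell\|_\sigma\le Ce^{-ct/\varepsilon^2}\|Z^\ell(0)\|_\sigma,\qquad
\|\partial_tZ^\ell\|_\sigma+\|E^{-2}Z^\ell\|_\sigma\le C\kappa\|Z^\ell(0)\|_\sigma,\\
\|J^\ell\|_\sigma\le C\kappa^{1/2}\|Z^\ell(0)\|_\sigma .
\end{gathered}\tag{17}
$$
The last bound follows from the first two by Cauchy–Schwarz.

Let $\tilde W$ be the state with coordinates
$$\tilde u=u^*,\qquad\tilde Z=E\tilde J,\qquad\tilde J=J^*+J^\ell .$$
For $t\le\varepsilon$ it is uniformly close to $(u_0^*,Z^\ell(t))$. For $t\ge\varepsilon$ it is uniformly close to $(u^*(t),0)$. So for small $\omega$ it takes values in a fixed compact set of states. Let $\mathcal K$ be a compact neighbourhood of that set. We note that
$$\|\tilde Z\|_{s-1}\le C\delta,\qquad\|\tilde Z\|_{s-1}\le\varepsilon\|\tilde J\|_{s-1},\qquad\|\tilde J\|_{L^2H^s}\le C .$$

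Insert $\tilde W$ into (6) and write $V^*=V(u^*,0)$. We use the NSF equations, the relation $\partial_jG_j(V^*)+M_0(u^*)J^*=0$, and the layer equation
$$\Psi_Z(u_0^*,Z^\ell)\partial_tZ^\ell+E^{-1}M_0(u_0^*)J^\ell=0 .$$
This gives (13) with
$$
\begin{aligned}
\tilde f^I={}&\partial_j\Big(F_j^I(u^*,\tilde Z)-F_j^I(u^*,0)+(b_j(\tilde V)-b_j(V^*))^TJ^*+b_j(\tilde V)^TJ^\ell\Big),\\
\tilde f^{II}={}&\big(\Psi_Z(u^*,\tilde Z)-\Psi_Z(u_0^*,Z^\ell)\big)\partial_tZ^\ell,\\
\tilde g={}&E\big(\Psi_u\partial_tu^*+\Psi_ZE\partial_tJ^*+\partial_jF_j^{II}\big)+\partial_j\big(G_j(\tilde V)-G_j(V^*)\big)\\
&+\big(M-M_0(u^*)\big)\tilde J+\big(M_0(u^*)-M_0(u_0^*)\big)J^\ell .
\end{aligned}
$$
In $\tilde g$, functions without arguments are evaluated at $\tilde W$. From (7), (16), (17) and $\|u^*-u_0^*\|_{s-2}\le Ct$ we obtain
$$
\begin{aligned}
\|\tilde f\|_{s-2}&\le C\varepsilon^2\|\tilde J\|_{s-1}^2+C\delta\kappa^{1/2}+C\delta(t+\varepsilon)\kappa,\\
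\|\tilde g\|_{s-2}&\le C\varepsilon\delta\big(\|\tilde J\|_{s-1}+\|\partial_tJ^*\|_{s-2}\big)+C\delta t\kappa^{1/2}.
\end{aligned}\tag{18}
$$
The constants in (18) do not depend on $T$.

At $t=0$ we have $\tilde Z(0)-Z_0=E(1-\Pi)J^*(0)$, whose $H^{s-2}$ norm is at most $C\varepsilon^2$. Together with (14), this yields
$$\|W(0)-\tilde W(0)\|_{s-2}+\|\tilde f\|_{L^1H^{s-2}}+\|\tilde g\|_{L^2H^{s-2}}\le C\omega .\tag{19}$$

### Step 2. The error under a bootstrap assumption

Suppose that on $[0,T']\subset[0,T]$ the solution takes values in $\mathcal K$ and
$$\|W-\bar W\|_{L^\infty H^s}+\|J\|_{L^2H^s}+\|\partial_tW\|_{L^1H^{s-1}}\le B .\tag{20}$$
For the rest of this section, all time intervals are intersected with $[0,T']$. Constants $C_B$ may depend on $B$, while constants $C$ do not. We write $o(1)$ for a quantity that tends to zero with $\omega$ for fixed $B$, uniformly in $T'$, $E$ and the data. Our aim is to bound the left side of (20) by a constant $C$.

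Apply (B) with $\sigma=s$ and $m=s-2$. Since
$$\|\tilde W-\bar W\|_s+\tilde a_s\le C(1+\|\tilde J\|_s),$$
the function $\tilde a_s$ is bounded in $L^2_t$. Split $\partial_t\tilde W=Y_1+Y_2$, where
$$Y_1=W_u\partial_tu^*+W_Z\partial_tZ^\ell,\qquad Y_2=W_ZE\partial_tJ^* .$$
Here $W_u,W_Z$ are the derivatives of $(u,Z)\mapsto W$ at $\tilde W$.

The term $Y_1$ is bounded in $L^1H^{s-1}$, and we move it into $\phi_1$. For $Y_2$, interpolation gives
$$\|[A^0]Y_2\|_{s-2}\le C_B\,\varepsilon\|X\|_{s-1}\|\partial_tJ^*\|_{s-2}\le C_B\big(\|X\|_{s-2}+\varepsilon^2\|X\|_s\big)\|\partial_tJ^*\|_{s-2}.$$
The first part has an integrable coefficient. The second is at most $C_B\varepsilon^2$ in $L^1_t$, because $\|X\|_s$ and $\|\partial_tJ^*\|_{s-2}$ are bounded in $L^2_t$. Lemma 1, Gronwall's lemma and (19) now give
$$\|W-\tilde W\|_{L^\infty H^{s-2}}+\|J-\tilde J\|_{L^2H^{s-2}}\le C_B\,\omega .\tag{21}$$

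Interpolate with the $H^s$ bounds in (17) and (20), using $\|EJ^*\|_{s-1}\le C\varepsilon$. We find
$$\|(u-u^*,Z-Z^\ell)\|_{L^\infty H^r}+\|J-\tilde J\|_{L^2H^r}=o(1).\tag{22}$$
For small $\omega$, the solution therefore stays away from $\partial\mathcal K$, and
$$\|W-\bar W\|_{L^\infty H^r}+\|J\|_{L^2H^r}\le C .\tag{23}$$

### Step 3. Total variation in time

By (A), $X=t\partial_tW$ solves (11) with $f=A^0\partial_tW$, $g=0$ and $X(0)=0$. Lemma 1 with $\sigma=s$ and $m=s-1$, together with (20), gives
$$\|t\,\partial_tJ\|_{L^2H^{s-1}}\le C_B .\tag{24}$$

Define
$$\chi(t)=\sum_k\min\big\{\|\partial_t(\rho z_k)\|_{s-1},\ \|\partial_tZ_k\|_{s-1}\big\}.$$
We claim that $\int\chi\le C$ for small $\omega$. For each $k$ we split the time interval at $L\varepsilon_k^2$.

For later times, (24) and Cauchy–Schwarz give
$$\int_{t\ge L\varepsilon_k^2}\|\partial_tZ_k\|_{s-1}\,dt\le\varepsilon_k(L\varepsilon_k^2)^{-1/2}C_B=C_BL^{-1/2}.$$
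Fix $L=L(B)$ so that this is at most $1$.

For earlier times we use (6). Since $M_0$ is diagonal,
$$\partial_t(\rho z_k)=-(M_0)_{kk}\,\varepsilon_k^{-2}Z_k^\ell-\varepsilon_k^{-1}\mathcal P_k,$$
where $M_0=M_0(u)$ and
$$\mathcal P=E\partial_jF_j^{II}+\partial_jG_j+M_0J^*+M_0(J-\tilde J)+(M-M_0)J .$$
The first three terms of $\mathcal P$ are bounded by $C_B$ in $L^\infty H^{s-1}$. The last two are $o(1)$ in $L^2H^{s-1}$, by (22) and (7). Using (17) and (23),
$$\int_0^{L\varepsilon_k^2}\|\partial_t(\rho z_k)\|_{s-1}\,dt\le C\int\kappa+L^{1/2}\big(C_BL^{1/2}\varepsilon+o(1)\big)\le C$$
for small $\omega$. This proves the claim.

Now $\partial_tU=A^0\partial_tW$, and every principal submatrix of $A^0$ is invertible. Hence $\partial_tW$ is a linear function, with smooth coefficients, of $\partial_tu$ and of any choice, for each $k$, of one of $\partial_t(\rho z_k)$ and $\partial_tZ_k$. At each time we make the choice that attains the minima in $\chi$. Put $y=\|W-\bar W\|_s$. Estimating $\partial_tu$ from (6) and using (23), we obtain
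$$
\begin{aligned}
\|\partial_tW\|_{L^\infty}&\le C(1+\|J\|_r+\chi),\\
\|\partial_tW\|_{s-1}&\le C\big(\|J\|_s+(1+\|J\|_r)y+\chi\big).
\end{aligned}\tag{25}
$$

### Step 4. The top-order estimate

Apply $\Lambda^s$ to $\mathcal L_W(W-\bar W)=0$ and pair with $W_s=\Lambda^s(W-\bar W)$. Let $\mathcal E=\langle A^0W_s,W_s\rangle\simeq y^2$. We use symmetry, (10), and the bound $\|\nabla W\|_{L^\infty}\le C$ from (23). Apart from the dissipation $c\|J\|_s^2$, the four coefficients contribute at most
$$
\begin{aligned}
A^0:&\quad C\|\partial_tW\|_{L^\infty}y^2+C\|\partial_tW\|_{s-1}\,y,\\
A^j,\ \mathsf B^j:&\quad C(1+\|J\|_r)y^2+C\|J\|_s\,y,\\
\mathsf M:&\quad C\big(\|J\|_{s-1}+y\|J\|_{L^\infty}\big)\|J\|_s .
\end{aligned}
$$
By (25) and Young's inequality,
$$\mathcal E'+c\|J\|_s^2\le C\big(1+\|J\|_r^2+\chi\big)(1+\mathcal E).$$
The time integral of the coefficient is bounded independently of $B$. Gronwall's lemma and (25) therefore bound the left side of (20) by a constant $C_*$ independent of $B$, provided $\omega\le\omega_0(B)$.

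Take $C_*\ge\|W(0)-\bar W\|_s$ and $B=2C_*$. Continuity and the continuation criterion show that the solution exists on $[0,T]$ and satisfies (20) there. Then (20) and (24) give (4), and (21) gives (5). ∎

## 6. Proof of Theorem 2

We first recover dissipation for the conserved variables.

**Lemma 3.** Let $1\le m\le r$. Let $W$ solve (1) with $\|W-\bar W\|_r\le\alpha$. Let $\tilde W$ satisfy (13), take values in a compact set, and be bounded in $\bar W+H^{\max(m,r-1)}$. With the notation of (B), put
$$\mathcal R=\|h\|_m+\tilde a_r\|X\|_m+\|\tilde f\|_m+\|\tilde g\|_m .$$
If $\alpha$ is small, there is a functional $\Xi$ with $|\Xi|\le C\|X\|_m^2$ and
$$\Xi'+c\|\nabla X\|_{m-1}^2\le C\mathcal R^2 .$$

*Proof.* Put $\mathcal G=\|\nabla[u]\|_{m-1}$. Every smooth function of the state has the form $\Phi_0(u)+\Phi_1Z$. For the second part,
$$[\Phi_1Z]=\Phi_1(W)Eh+[\Phi_1]E\tilde J=O(\mathcal R)\quad\text{in }H^m,$$
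and likewise $[b_j^TJ]=O(\mathcal R)$ and $[MJ]=O(\mathcal R)$. For the first part,
$$\partial_j[\Phi_0]=\Phi_0'(u)\partial_j[u]+[\Phi_0']\partial_j\tilde u=\Phi_0'(\bar u)\partial_j[u]+O(\alpha\mathcal G+\mathcal R)\quad\text{in }H^{m-1}.$$
Hence
$$\|[\rho z]\|_m\le C\mathcal R,\qquad \|\nabla X\|_{m-1}+\|\partial_t[u]\|_{m-1}\le C(\mathcal G+\mathcal R).$$

Let $(\varrho,\mathsf v,\vartheta)$ be the image of $[u]$ under the differential at $\bar u$ of the map $u\mapsto(\rho,v,\Theta)$. Put
$$\bar D=\partial_t+\bar v\cdot\nabla,\qquad \Upsilon=-(\bar\Theta^{-2}\nabla\vartheta,D\mathsf v).$$
Subtracting the equations for $W$ and $\tilde W$, in the form (6), shows that
$$\bar D\varrho+\bar\rho\operatorname{div}\mathsf v,\qquad\bar\rho\bar D\mathsf v+\bar p_\rho\nabla\varrho+\bar p_\Theta\nabla\vartheta,\qquad E\partial_t[\rho z]+\Upsilon$$
are all $O(\alpha\mathcal G+\mathcal R)$ in $H^{m-1}$. Korn's inequality gives $\|\nabla(\mathsf v,\vartheta)\|_{m-1}\le C\|\Upsilon\|_{m-1}$. Integrating by parts, with inner products and norms in $H^{m-1}$, we get
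$$
\begin{aligned}
\tfrac d{dt}\langle E[\rho z],\Upsilon\rangle&\le-\|\Upsilon\|^2+C(\alpha\mathcal G^2+\mathcal G\mathcal R+\mathcal R^2),\\
\tfrac d{dt}\langle\mathsf v,\nabla\varrho\rangle&=\langle\bar D\mathsf v,\nabla\varrho\rangle-\langle\operatorname{div}\mathsf v,\bar D\varrho\rangle\\
&\le-c\|\nabla\varrho\|^2+C\|\Upsilon\|^2+C(\alpha\mathcal G^2+\mathcal G\mathcal R).
\end{aligned}
$$
The last line uses $\bar p_\rho>0$. Take $\Xi=\langle E[\rho z],\Upsilon\rangle+\gamma\langle\mathsf v,\nabla\varrho\rangle$, with first $\gamma$ and then $\alpha$ small. ∎

Define
$$\mathcal N=\|W-\bar W\|_r+\|\partial_tW\|_{r-1},\qquad\mathcal D=\|\nabla_{t,x}W\|_{r-1}^2+\|J\|_r^2+\|\partial_tJ\|_{r-1}^2 .$$
When $\|W-\bar W\|_r$ is small, the coordinates $(u,Z)$ and equation (6) give
$$\|\partial_tW\|_{r-1}\le C\big(\|\nabla W\|_{r-1}+\|J\|_r+\varepsilon\|\partial_tJ\|_{r-1}\big).\tag{26}$$

**Lemma 4.** If $\varepsilon$ and $\mathcal N(t_0)$ are small enough, an $H^s$ solution extends to $[t_0,\infty)$ and
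$$\sup_{t\ge t_0}\mathcal N^2+\int_{t_0}^\infty e^{c_0(t-t_0)}\mathcal D\,dt\le C\mathcal N(t_0)^2 .$$
Here $c_0=0$ on $\mathbb R^d$ and $c_0>0$ on $\mathbb T^d$. On $\mathbb T^d$ the solution converges exponentially in $H^r$ to a constant equilibrium.

*Proof.* We work on an interval where $\mathcal N$ is small. Take the functionals $Q[\partial W]$ of Lemma 1 and (A), with $\sigma=r$ and $m=r-1$. Take $\Xi$ from Lemma 3 with $\tilde W=\bar W$ and $m=r$, so that $\mathcal R=\|J\|_r$. For small $\gamma>0$,
$$\mathcal F=\int\eta(U|\bar U)+\sum_\partial Q[\partial W]+\gamma\,\Xi\simeq\mathcal N^2 .$$
By (8), (12), Lemma 3 and (26),
$$\mathcal F'+c\mathcal D\le C\mathcal N\mathcal D .$$
So $\mathcal N$ stays small and $\mathcal F'+\frac c2\mathcal D\le0$. The $H^s$ solution continues because $H^r\subset W^{1,\infty}$.

On $\mathbb T^d$, replace $\bar u$ by the conserved mean of $u$, which is within $C\mathcal N(t_0)$ of $\bar u$. Poincaré's inequality and $\|Z\|_0\le\|J\|_0$ give $\mathcal F\le C\mathcal D$. The exponential statements follow. ∎

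### Step 1. The NSF flow tends to equilibrium

In case (b) this is assumed. In case (a), the NSF version of (8) gives $J^*\in L^2(0,\infty;L^2)$. By the $H^s$ bound and (16), the translates $u^*(t+\cdot)$ are precompact in $C([0,1];H^r)$.

Any limit as $t\to\infty$ has zero flux $J^*$, so its $v$ and $\Theta$ do not depend on $x$. Conservation of mass and momentum makes $v$ constant in time. The momentum equation then gives $\nabla p=0$, and hence $\nabla\rho=0$. The limit is therefore the mean of $u_0^*$, which we now take as $\bar u$.

In both cases, interpolation gives
$$\|u^*(t)-\bar u\|_r+\|J^*\|_{L^2(t,t+1;H^r)}\to0\qquad(t\to\infty).$$

### Step 2. Global existence

Given a small $\alpha>0$, choose $T\ge2$ so that the last quantity is at most $\alpha$ for $t\ge T-1$. Apply Theorem 1 on $[0,T]$. By (17), (22), (24) and (26),
$$\|\mathcal N\|_{L^2(T-1,T)}\le C\alpha+o(1)\qquad(\omega\to0),$$
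with $C$ independent of $T$. For small $\alpha$ and $\omega$, Lemma 4 applies at some $t_0\in[T-1,T]$. Thus the solution is global, and
$$\sup_{t\ge T}\mathcal N\le C\alpha,\qquad\int_T^\infty e^{c_0t}\mathcal D\,dt\le C .\tag{27}$$
This proves every assertion of the theorem except (5) on $[T,\infty)$.

Apply (27) to the data $(u_0^*,0)$ and let $\varepsilon\to0$. By Theorem 1, $(u,J)\to(u^*,J^*)$ in distributions on $t>T$. Weak lower semicontinuity gives
$$\int_T^\infty e^{c_0t}\big(\|\nabla_{t,x}u^*\|_{r-1}^2+\|J^*\|_r^2+\|\partial_tJ^*\|_{r-1}^2\big)\,dt<\infty .\tag{28}$$

### Step 3. The error for $t\ge T$

Let $\tilde W$ be as in Section 5, and let $m=s-2$, so that $m\le r-1$. On $[T,\infty)$ we have $\kappa\le Ce^{-ct}$ and $\|\tilde J\|_{s-1}\le C$. By (14), (18) and (28), on this interval,
$$\|\tilde f\|_{L^1H^m}+\|\tilde f\|_{L^2H^m}+\|\tilde g\|_{L^2H^m}\le C\omega .$$
Theorem 1 gives $\|X(T)\|_m\le C\omega$ for $X=W-\tilde W$.

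Apply (B) with $\sigma=r$, moving all of $\partial_t\tilde W$ into $\phi_1$. Then $a_1+a_2+\tilde a_r\le Ca$, where
$$a=\|\nabla_{t,x}(W,\tilde W)\|_{r-1}+\|(J,\tilde J)\|_r .$$
By (17), (27) and (28), $a$ is bounded in $L^2(T,\infty)$.

In case (a) we have $c_0>0$, so $a$ is also bounded in $L^1(T,\infty)$. Then (12) and Gronwall's lemma give (5).

In case (b) we have $m\ge1$. Combine the last assertion of Lemma 1 with Lemma 3, which applies once $\alpha$ has been chosen small. For small $\gamma$, the functional $\mathcal F=Q+\gamma\Xi\simeq\|X\|_m^2$ satisfies
$$
\begin{aligned}
\mathcal F'+c\big(\|h\|_m^2+\|\nabla X\|_{m-1}^2\big)\le{}&Ca\|X\|_m\|\nabla X\|_{m-1}+Ca^2\mathcal F\\
&+C\|\tilde f\|_m\mathcal F^{1/2}+C\|(\tilde f,\tilde g)\|_m^2 .
\end{aligned}
$$
Young's inequality absorbs the first term on the right. Since $a^2$ is integrable, Gronwall's lemma gives (5). ∎

## 7. Proof of Theorem 3

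Take $\bar v=0$.

**(a)** Let $u_0=u^*=\bar u$ and $z_0=(\alpha\sin x_1\,\mathbf e_1,\,0)$. Fix $\alpha>0$ small enough that the data are admissible. Theorem 1 gives
$$\|u-\bar u\|_{L^\infty L^2}+\|J-J^\ell\|_{L^2L^2}\le C\varepsilon,\qquad\|J\|_{L^2L^2}\le C .$$
Integrating (3) gives
$$\int_0^\varepsilon J^\ell\,dt=\varepsilon\bar\rho\,M_0(\bar u)^{-1}z_0+O(e^{-c/\varepsilon}).$$
Consequently, in $L^2(\mathbb T^d)$,
$$\int_0^\varepsilon q\,dt=-\varepsilon\bar\rho\bar\lambda\bar\Theta^2\alpha\sin x_1\,\mathbf e_1+O(\varepsilon^{3/2}).$$
The rest of the energy flux is $(\rho e_{\rm tot}+\pi)v+\tau v$, which is $O(\varepsilon^{3/2})$ in $L^1((0,\varepsilon)\times\mathbb T^d)$. Testing the energy equation with $\cos x_1$ therefore gives
$$\int(\rho e_{\rm tot})(\varepsilon,x)\cos x_1\,dx=\varepsilon\bar\rho\bar\lambda\bar\Theta^2\alpha\int\sin^2x_1\,dx+O(\varepsilon^{3/2}).$$
The same integral vanishes for $u^*$. This proves (a).

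**(b)** Take $\rho_0=\bar\rho$, $e_0=\bar e$, $z_0=0$ and $v_0=\varepsilon^s\sin(x_1/\varepsilon)\,\mathbf e_1$. These data are bounded in $H^s$. For integer $s>d/2+1$, the local theory for NSF [12, 17] gives solutions on a common interval $[0,T]$, with uniform bounds for $u^*$ in $CH^s$ and for $J^*$ in $L^2H^s$. So Theorem 1 applies.

By (16), (17) and (22), both solutions are uniformly close to $\bar U$ for $t\le\varepsilon^2$. On that interval, (8) gives
$$\|U-\bar U\|_0+\|u^*-\bar u\|_0\le C\varepsilon^s .\tag{29}$$
For $0\le t'\le1$ define, at time $t=\varepsilon^2t'$,
$$\mathsf a(t')=\varepsilon^{-s}\int\rho v_1\sin(x_1/\varepsilon)\,dx,\qquad\mathsf b(t')=\varepsilon^{-s}\int\rho z\cos(x_1/\varepsilon)\,dx .$$
Define $\mathsf a^*$ in the same way from $u^*$. Then $\mathsf b(0)=0$, and $\mathsf a(0)=\mathsf a^*(0)=\mathsf a_0>0$ is independent of $\varepsilon$.

The last equation of (1) and (29) give $|\mathsf b'|\le C$. The momentum equation gives
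$$\mathsf a'=\varepsilon^{1-s}\int\tau_{11}\cos(x_1/\varepsilon)\,dx+O(\varepsilon).\tag{30}$$
The quantity $\varepsilon\tau_{11}$ is a fixed linear function of $\rho z$, up to $O(|U-\bar U|^2)$. Hence $|\mathsf a'|\le C|\mathsf b|+C\varepsilon$, and
$$|\mathsf a(t')-\mathsf a_0|\le Ct'^2+C\varepsilon .$$

Formula (30) also holds for $\mathsf a^*$, with the Newtonian stress. Freezing the viscosities at $\bar u$ changes it by $O(\varepsilon)$, by (29). Integration by parts then gives
$$(\mathsf a^*)'=-c_1\mathsf a^*+O(\varepsilon),\qquad c_1=\frac{(1-1/d)\bar\mu_1+\bar\mu_2}{\bar\rho}>0 .$$
Thus $\mathsf a^*(t')=\mathsf a_0e^{-c_1t'}+O(\varepsilon)$. For a fixed small $t'>0$ and all small $\varepsilon$,
$$c\le|\mathsf a(t')-\mathsf a^*(t')|\le C_\sigma\,\varepsilon^{\sigma-s}\|(u-u^*)(\varepsilon^2t')\|_\sigma .$$
This proves (b). ∎
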